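\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\RM}{\mathrm{RM}}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title{A Classification of Extended Cyclic Kerdock Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 94B60, 94B15; Secondary 94D10}

\begin{abstract}
The Kerdock code is the binary image of a linear extended cyclic code over
$\ZZ_4$. We determine all self-complementary extended cyclic codes with the
Kerdock parameters when linearity is weakened to invariance under a single
translation that is not fixed by the cyclic shift. The binary length must be
$2^{m+1}$ with $m$ odd, the words can be taken to be quadratic functions, and
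the code belongs to a known family described by chains of subfields. For $m$
prime the Kerdock code is the only example. In particular, every cyclic bent
function is quadratic, and we list them all.
\end{abstract}
\maketitle

\section{Introduction}

For odd $m\ge3$ the Kerdock code of length $n=2^{m+1}$ has $n^2$ words and
minimal distance $(n-\sqrt n)/2$, and no self-complementary code with this
distance is larger \cite{Ke72,MS77}. Calderbank, Hammons, Kumar, Sloane and
Sol\'e showed that it is the binary image of a linear extended cyclic code over
$\ZZ_4$, whose dual gives a Preparata code \cite[Theorems 5 and 6]{CHKSS93}
(see also \cite{HKCSS94,Ne91}).

Neither linearity nor cyclicity alone determines the code. Many inequivalent
$\ZZ_4$-linear Kerdock codes come from semifields \cite{CCKS97,KW04}. For
composite $m$ there are also extended cyclic ones that are not linear. They go
back to Kantor \cite{Ka82} and Kantor and Williams \cite{KW10}, and they
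reappear in the work of Ding, Mesnager, Tang and Xiong on cyclic bent functions
\cite{DMTX18}. All of these codes consist of quadratic functions, and whether
this is necessary is an old open problem (see \cite{Ca21}). As far as we know,
it was open even for extended cyclic codes, and even the quadratic extended
cyclic codes had not been classified.

We settle both questions for extended cyclic codes under a very weak remnant of
linearity, and so turn the Kerdock theorem of \cite{CHKSS93} into a
classification (Theorem~\ref{main}). We ask only that the code be closed under
complementation and under one translation not fixed by the shift. Nothing is
assumed about the length or the degree. The conclusion is that the length is
$2^{m+1}$ and that the known list of codes is complete. When $m$ is prime, the
code of \cite{CHKSS93} is the only one, so that $\ZZ_4$-linearity becomes a
consequence of the other properties.

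The proof has two main steps. In \S3 we study the $2$-adic lattice spanned by
the code. The translation gives an upper bound for the determinant of each
eigenlattice of the shift, and the inner products give a lower bound. The two
bounds meet, and this forces the words to be quadratic. In \S4 the distance
condition becomes an identity between Pfaffians, whose solutions are described
by trees. We prove nothing new about Preparata codes, and the problem without a
cyclic symmetry remains open.

Standard facts about codes and quadratic forms are taken from \cite{MS77}.

\section{Extended cyclic codes}

A binary code $C$ of length $n=2q$ is {\em Kerdock-like} if it is closed under
complementation, has $n^2$ words, and has minimal distance at least
$(n-\sqrt n)/2$. We call $C$ {\em extended cyclic} if it is invariant under a
coordinate permutation $\sigma$ with two fixed points and two cycles of length
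$q-1$. This is the symmetry inherited from an extended cyclic code of length
$q$ over $\ZZ_4$ under the Gray map $\phi$, which sends $0,1,2,3$ to
$00,01,11,10$. A {\em period} of $C$ is a word $v$ with $C+v=C$. Two binary
codes are {\em equivalent} if they differ by a coordinate permutation and a
translation.

Let $m\ge3$ be odd, let $F=\FF_{2^m}$, and let $\Tr:F\to\FF_2$ be the trace.
Write $\RM$ for the code of affine functions on $F\times\FF_2$. For
$b=(b_1,\ldots,b_{(m-1)/2})$ with entries in $F$ put
\[
f_b(x,y)=\sum_{j=1}^{(m-1)/2}\Tr(b_jx^{1+2^j})+y\Tr(x),\qquad
K(b)=\bigcup_{a\in F}\bigl(f_b(ax,y)+\RM\bigr).
\]
The standard Kerdock code is $K(1,\ldots,1)$. Call $b$ {\em admissible} if
there are integers $1=d_0<d_1<\cdots<d_t=m$, each dividing the next, and
nonzero elements $\kappa_\nu\in\FF_{2^{d_\nu}}$ $(0\le\nu<t)$, consecutive ones
being distinct, such that
\[
b_j=\kappa_\nu\quad\text{whenever } d_\nu\mid j \text{ and } d_{\nu+1}\nmid j .
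\]

\begin{theo}\label{main}
{\rm(a)} Let $q\ge3$, and let $C$ be an extended cyclic Kerdock-like code of
length $2q$ having a period that is not fixed by $\sigma$. Then $q=2^m$ with
$m$ odd, and $C$ is equivalent to $K(b)$ for an admissible $b$. If $m$ is
prime, $C$ is equivalent to the standard Kerdock code.

{\rm(b)} For every admissible $b$ the code $K(b)$ satisfies these hypotheses.

{\rm(c)} For admissible $b$ and $b'$, the codes $K(b)$ and $K(b')$ are
equivalent if and only if there is an $i$ with $b'_j=b_j^{2^i}$ for all $j$.
\end{theo}

The proof is completed in \S4. From now on $C$ is Kerdock-like of length
$n=2q\ge6$, and $r=\sqrt n$. We identify a word $f$ with the real vector
$(-1)^f$. A {\em frame} is an orthogonal basis together with its negatives. The
first lemma is well known (cf.\ \cite{CCKS97}).

\begin{lem}\label{frames}
$C$ is a disjoint union of $q$ frames, and vectors in different frames have
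inner product $\pm r$. Both $q$ and $r$ are even integers. For a frame $B$ let
$W_B$ be the span of the matrices $A_u=uu^T-I$, $u\in B$. The space of
symmetric matrices with zero diagonal is the orthogonal direct sum of the
$W_B$.
\end{lem}

\begin{proof}
Choose one vector from each pair $\pm u$. This gives $M=n^2/2$ vectors, and
$X=u\cdot v$ satisfies $X^2\le n$ for $u\ne v$. Let $E_k$ be the $k$th
elementary symmetric function of the $n$ products $u_iv_i$. The sum of $E_k$
over all ordered pairs $(u,v)$ is a sum of squares, and
\[
X^2(X^2-n)=24E_4+2(5n-8)E_2+2n(n-1).
\]
Summed over all pairs, the left side is at most $Mn^3(n-1)$ and the right side
is at least $2n(n-1)M^2$. These numbers are equal. Hence $X\in\{0,\pm r\}$ for
$u\ne v$, and $\sum_uu_iu_j=0$ for $i\ne j$. Thus $\sum_v(u\cdot v)^2=Mn$, so
each $u$ is orthogonal to exactly $n-1$ of the chosen vectors.

The trace of $A_uA_v$ is $X^2-n$, so the Gram matrix of the $A_u$ is $n$ times
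the Laplacian of the orthogonality graph. Its rank is at most $\binom n2=M-q$,
so the graph has at least $q$ components. Each has at least $n$ vertices and
$M=qn$. Therefore the components are $q$ cliques of size $n$, and the rank is
exactly $\binom n2$. Finally $r$ is an integer, and $r^2=2q$.
\end{proof}

In particular $q\ge8$ and $r<q$. Call $C$ {\em normalized} if its coordinates
are $F\times\FF_2$, it is invariant under the maps $(x,y)\mapsto(ax,y)$,
$a\in F^*$, it contains $\RM$, and every function $\Tr(cx)$ is a period.

\begin{lem}\label{normal}
Under the hypotheses of Theorem~{\rm\ref{main}(a)}, the group
$T=\langle\sigma\rangle$ fixes one frame $B_0$ and permutes the others
regularly. Moreover $q=2^m$ with $m$ odd, and $C$ is equivalent to a normalized
code.
\end{lem}

\begin{proof}
Let $1\ne g\in T$. Then $g$ has odd order and trace $2$. If $g$ fixes a frame
$B$, it cannot send a vector to its negative, so it fixes exactly two of the
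pairs $\pm u$ in $B$. The only relation among the corresponding $n$ matrices
$A_u$ is that their sum is zero, so $g$ has trace $1$ on $W_B$. On the whole
space of symmetric matrices with zero diagonal $g$ also has trace $1$, since it
fixes just one unordered pair of coordinates. So $g$ fixes exactly one frame,
and the first assertion follows.

The frame $B_0$ contains two orthogonal vectors fixed by $\sigma$. After a
translation one of them is the all-ones vector $\mathbf 1$. The other is then
$+1$ on one long cycle and one fixed point, and $-1$ on the rest. Write it as
$(-1)^y$.

The periods form an $\FF_2[T]$-module. By Maschke's theorem it has a nontrivial
irreducible submodule $N$. The words of $N$ vanish at the two fixed points, and
the support of $N$ consists of one or both long cycles. Translation by $N$
permutes the frames, and the stabilizer of $B_0$ is a submodule, hence $0$ or
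$N$.

Suppose it is $0$. The $N$-orbit of $B_0$ is $T$-invariant, so it contains all
$q$ frames. Then $|N|=q$ and $T$ is transitive on $N\setminus\{0\}$. All
nonzero words of $N$ have the same weight, which by averaging is $q/2$ or $q$.
Their inner product with $\mathbf 1$ is thus $q$ or $0$, whereas it should be
$\pm r$.

So $N$ fixes $B_0$, and every nonzero word of $N$ has weight $q$. Each
coordinate defines a linear functional on $N$, and by Fourier inversion every
functional occurs exactly $n/|N|\le q$ times. The zero functional occurs $2$ or
$q+1$ times. Hence every functional occurs twice and $q=|N|=2^m$; here $m$ is
odd because $n$ is a square. A functional that occurs in a long cycle occurs
there an odd number of times, hence once. So $T$ acts regularly on the nonzero
functionals, and we may identify the dual of $N$ with $F$ in such a way that
$T=F^*$. Label each coordinate by its functional $x$ and its value of $y$. Then
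$N=\{\Tr(cx)\}$, and $C$ contains $\RM$ because it contains $0$ and $y$.
\end{proof}

\section{Lattices and quadratic forms}

\begin{theo}\label{quad}
Every normalized Kerdock-like code is equal to $K(b)$ for some $b$.
\end{theo}

Let $C$ be normalized, so that $B_0=\RM$. Put $\chi_c(x)=(-1)^{\Tr(cx)}$. For
$u\in C\setminus B_0$ write $u_y(x)=u(x,y)$. Lemma~\ref{frames} gives
\begin{equation}\label{walsh}
\Bigl|\sum_{x\in F}\bigl(u_0(x)\pm u_1(x)\bigr)\chi_c(x)\Bigr|=r
\end{equation}
for both signs and all $c\in F$. In particular
$\sum_xu_y(x)\chi_c(x)\in\{0,\pm r\}$.

Let $\OO$ be the ring obtained by adjoining the $(q-1)$th roots of unity to the
$2$-adic integers. Then $\OO/2\OO=F$. Let $\omega:F\to\OO$ be the
multiplicative (Teichm\"uller) lift. Every function $F\times\FF_2\to\OO$ has a
unique expansion
\[
\sum_{e=0}^{q-1}\omega(x)^e\,v_e,\qquad v_e\in\OO^2,
\]
where the two entries of $v_e$ correspond to $y=0,1$, and $\omega^0=1$. Let
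$s(e)$ be the number of ones in the binary expansion of $e$. Stickelberger's
theorem \cite[\S6.2]{Wa97} states that for $0<e<q-1$ the Gauss sum
$G_e=\sum_{c\ne0}\omega(c)^{-e}\chi_1(c)$ is $2^{s(e)}$ times a unit. For these
$e$ we have
\begin{equation}\label{gauss}
\sum_{c\ne0}\omega(c)^{-e}(\chi_c-1)=G_e\,\omega^e ,
\end{equation}
and the coefficient of $\omega^e$ in $\chi_c$ is $G_e\,\omega(c)^e/(q-1)$.

Let $L$ be the $\OO$-span of the vectors of $C$, with the bilinear form
$(u,v)=r^{-1}\sum u(x,y)v(x,y)$. This form takes values in $\OO$. Put
\[
R=\{v\in L:\ (v,L)\subseteq2\OO\}.
\]
For $u,v\in C$ the number $(u,v)$ is odd precisely when $u$ and $v$ lie in
different frames. So the vectors of a frame are congruent modulo $R$. The
$q\times q$ matrix with zeros on the diagonal and ones elsewhere is invertible
modulo $2$, since $q$ is even. Hence the frames form a basis of the $F$-space
$L/R$.

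For $0<e<q-1$ define lattices of rank two by
\[
L_e=\{v\in\OO^2:\omega^ev\in L\},\qquad R_e=\{v\in\OO^2:\omega^ev\in R\}.
\]
The projection of a function onto its $\omega^e$ term is an idempotent of
$\OO[T]$, so it preserves $L$ and $R$. Thus $L_e$ contains the $e$th
coefficient of every codeword. By Lemma~\ref{normal}, $L/R$ is the sum of the
trivial and the regular representation of $T$, so
\begin{equation}\label{one}
\dim_F L_e/R_e=1 .
\end{equation}
We also let $L_0$ be the span of $(1,1)$ and $(1,-1)$; the corresponding
functions $1$ and $(-1)^y$ lie in $L$.

\begin{lem}\label{chain}
For $0\le e<q-1$ the lattice $L_e$ depends only on $j=s(e)$. Denoting it by
$\Lambda_j$, we have
$\Lambda_0\supset\Lambda_1\supset\cdots\supset\Lambda_{m-1}$, and
$\OO^2/\Lambda_j$ has length $j+1$. Each $\Lambda_j$ is invariant under the
Frobenius automorphism of $\OO$.
\end{lem}

\begin{proof}
Let $\delta(e)$ be the length of $\OO^2/L_e$, so that $\delta(0)=1$. For
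$u\in C$ and $c\ne0$ the codeword $\chi_cu$ is orthogonal to $u$, hence lies in
the same frame. Therefore $(\chi_c-1)L\subseteq R$, and \eqref{gauss} gives
$2\omega^{2^i}L\subseteq R$. Write $e\prec e'$ if $e'<q-1$ is obtained from $e$
by changing one binary digit from $0$ to $1$. Then
\begin{equation}\label{step}
2L_e\subseteq R_{e'}\qquad(e\prec e').
\end{equation}
With \eqref{one} this gives $\delta(e')+1\le\delta(e)+2$. By induction,
\begin{equation}\label{upper}
\delta(e)\le s(e)+1 .
\end{equation}

Now let $0<e<q-1$ and $\bar e=q-1-e$, so that $s(e)+s(\bar e)=m$. Since
$(\omega^ev,\omega^{\bar e}w)=(q-1)\,v\cdot w/r$, we have
$R_e\cdot L_{\bar e}\subseteq2r\OO$. The matrix of dot products between bases
of $R_e$ and $L_{\bar e}$ therefore has determinant divisible by
$4r^2=2^{m+3}$. That is,
\begin{equation}\label{lower}
\delta(e)+1+\delta(\bar e)\ge m+3 .
\end{equation}
It follows that equality holds in \eqref{upper} and \eqref{lower}, and hence in
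\eqref{step}.

For $e\prec e'$ we now have $2L_{e'}\subseteq R_{e'}=2L_e$, so
$L_{e'}\subseteq L_e$. Two exponents of weight $j\le m-2$ that differ in two
digits precede a common $e'$, and so have the same lattice $\frac12R_{e'}$.
Thus $L_e$ depends only on $s(e)$ when $s(e)\le m-2$. If $s(\bar e)=m-1$, then
$R_e=2L_0$, and equality in \eqref{lower} says that
$L_{\bar e}=\{w:w\cdot L_0\subseteq r\OO\}$. This too is independent of
$\bar e$. Finally, the Frobenius automorphism preserves $L$ and sends
$\omega^e$ to $\omega^{2e}$, and doubling modulo $q-1$ preserves $s(e)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quad}]
Let $u=1-2f\in C\setminus B_0$, where $f$ takes the values $0,1$. Modulo $2$,
regard $f(x,0)$ and $f(x,1)$ as polynomials over $F$ of degree less than $q$.
For $0<e<q-1$ their pair of coefficients of $x^e$ is the reduction of a vector
in $\frac12\Lambda_{s(e)}$. The coefficient of $x^{q-1}$ in a Boolean function
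is the parity of its weight. For these two functions it is zero by
\eqref{walsh}, since $4$ divides $q$ and $r$.

Every codeword is congruent to $1$ modulo $2$, so $\Lambda_1\subseteq2\OO^2$,
and comparing lengths gives $\Lambda_1=2\OO^2$. Next, $\Lambda_2/2\Lambda_1$ is
a Frobenius-invariant line, so it is spanned by $(2,0)$, $(0,2)$ or $(2,2)$. In
the first two cases one of $f(x,0)$, $f(x,1)$ is affine, because
$\Lambda_j\subseteq\Lambda_2$ for $j\ge2$. Then $\sum_xu_y\chi_c=\pm q$ for
some $y$ and $c$, contrary to \eqref{walsh}. So $\Lambda_2$ has basis
$(2,2),(2,-2)$, and $f(x,0)+f(x,1)$ is affine. This affine function is not
constant, again by \eqref{walsh}.

We claim that $f(x,0)$ is quadratic. For $m=3$ this is already clear, so let
$m\ge5$. The line $\Lambda_3/2\Lambda_2$ is spanned by $(4,0)$ or by
$(2,2\epsilon)$ with $\epsilon=\pm1$. In the first case $\Lambda_3=4\OO^2$ and
the claim follows. In the second case $\alpha-\epsilon\alpha'\in8\OO$ for all
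$(\alpha,\alpha')\in\Lambda_3$. We have
\[
w:=\tfrac12(u_0-\epsilon u_1)=1_H\,u_0
\]
for an affine hyperplane $H$ of $F$. For $3\le s(e)\le m-1$ the coefficient of
$\omega^e$ in $w$ is divisible by $4$. By Stickelberger's theorem the same is
true of $1_H=\frac12(1\pm\chi_c)$. So the Boolean function
$1_Hf(x,0)=\frac12(1_H-w)$ contains no monomial $x^e$ with $3\le s(e)\le m-1$.
Its weight is $(q\pm r)/4$, which is even, so it is quadratic. Since it
vanishes outside $H$, it is affine on $H$. Then $\sum_xw\chi_c=\pm q/2$ for
some $c$, whereas \eqref{walsh} gives $\pm r/2$. This excludes the second case.

Thus every word of $C$ is quadratic on $F\times\FF_2$. A quadratic function
whose character sum is $\pm r$ is bent, so words in different frames differ by
a bent function. Let $u'$ be obtained from a word of a frame $B$ by adding an
affine function. Then $u'\cdot v=\pm r$ for all $v\in C\setminus B$, so
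$A_{u'}\in W_B$ by Lemma~\ref{frames}. The rank one matrix $u'u'^T$ is
therefore diagonal in the basis $B$, and $u'\in B$. Hence the frames are cosets
of $\RM$.

Finally, replacing $f(x,y)$ by a suitable $f(ax,y)$, we may assume that
$f(x,0)+f(x,1)$ has linear part $\Tr(x)$. Modulo affine functions, every
quadratic function on $F$ has the form $\sum_j\Tr(b_jx^{1+2^j})$. So
$f\in f_b+\RM$, and $C=K(b)$ by Lemma~\ref{normal}.
\end{proof}

\section{Kerdock codes and cyclic bent functions}

\begin{theo}\label{pf}
$K(b)$ is Kerdock-like if and only if $b$ is admissible.
\end{theo}

The sufficiency is the known construction \cite{Ka82,KW10,DMTX18}; we include a
short proof. For the necessity we need the following lemma, which is the
essential step in the description of symbolic ultrametrics by trees
\cite{BD98}.

\begin{lem}\label{color}
Color the edges of the complete graph on a finite set $X$, $|X|\ge2$. Suppose
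that no triangle has three colors, and that no four vertices carry a path of
three edges in one color with the other three edges in a second color. Then
there is a unique color $\kappa$ whose deletion disconnects the graph.
\end{lem}

\begin{proof}
If deleting $\kappa$ disconnects the graph, the edges of color $\kappa$ connect
all of $X$. This proves uniqueness. For existence use induction, the case
$|X|=2$ being trivial. Remove a vertex $v$, and let the deletion of $\kappa$
split the rest into components $X_1,\ldots,X_h$, $h\ge2$. If all edges from $v$
to some $X_i$ have color $\kappa$, we are done. Otherwise the triangle
condition shows that all edges at $v$ not of color $\kappa$ have one color
$\lambda$. If every edge at $v$ has color $\lambda$, delete $\lambda$. If not,
some $X_i$ contains $x,x'$ such that $vx$ has color $\lambda$, $vx'$ has color
$\kappa$, and $xx'$ does not have color $\kappa$. Then $xx'$ has color
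$\lambda$. Choose $z$ in another component with $vz$ of color $\lambda$. The
path $x',x,v,z$ is of the forbidden kind.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pf}]
Let $\Omega=(\ZZ/m\ZZ)\cup\{\infty\}$. In the coordinates $x^{2^i}$ and $y$,
the alternating form of $f_b$ has the symmetric matrix $\beta$, indexed by
$\Omega$, with zero diagonal and
\[
\beta_{i,i+j}=b_j^{2^i}\quad(1\le j\le\tfrac{m-1}2),\qquad\beta_{i\infty}=1 .
\]
Note that $\beta_{i+1,j+1}=\beta_{ij}^2$. For $S\subseteq\Omega$ of even size
let $p(S)$ be the Pfaffian of the principal submatrix on $S$. In characteristic
$2$ this is the sum, over the perfect matchings of $S$, of the products of the
corresponding entries. Expanding in this way, we find that the alternating form
of $f_b(ax,y)+f_b(x,y)$ has Pfaffian
\[
\Phi(a)=\sum_Sp(S)\,p(\Omega\setminus S)\,a^{e(S)},\qquad
e(S)=\sum_{i\in S,\ 0\le i<m}2^i .
\]
Each exponent $0,1,\ldots,q-1$ occurs exactly once.

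The code $K(b)$ is Kerdock-like if and only if $f_b(ax,y)+f_b(x,y)$ is bent for
all $a\ne1$, that is, $\Phi(a)\ne0$ for all $a\ne1$. Now $\Phi(1)=0$, and
$\Phi(a)$ is a fixed nonzero multiple of the Pfaffian computed in an
$\FF_2$-basis, which is $0$ or $1$. So the condition says that $\Phi$ is a
nonzero multiple of $(1+a)^{q-1}=\sum_{e=0}^{q-1}a^e$, or
\begin{equation}\label{recip}
p(S)\,p(\Omega\setminus S)=p(\Omega)\ne0\qquad\text{for all $S$ of even size.}
\end{equation}

Assume \eqref{recip}. For distinct $i,j,k,l\in\Omega$ consider the nonzero
elements
\[
\alpha_1=\beta_{ij}\beta_{kl},\qquad\alpha_2=\beta_{ik}\beta_{jl},\qquad
\alpha_3=\beta_{il}\beta_{jk},
\]
whose sum is $p(\{i,j,k,l\})$. Put $S=\Omega\setminus\{i,j,k,l\}$ and write
$Sij$ for $S\cup\{i,j\}$. The classical identity \cite{Kn96}
\[
p(S)p(\Omega)=p(Sij)p(Skl)+p(Sik)p(Sjl)+p(Sil)p(Sjk)
\]
and \eqref{recip} give
$(\alpha_1+\alpha_2+\alpha_3)^{-1}=\alpha_1^{-1}+\alpha_2^{-1}+\alpha_3^{-1}$.
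Equivalently,
\[
(\alpha_1+\alpha_2)(\alpha_2+\alpha_3)(\alpha_3+\alpha_1)=0,
\]
so two of the three products are equal.

Color the edge $ij$ of the complete graph on $\ZZ/m\ZZ$ by $\beta_{ij}$. Taking
$l=\infty$ shows that no triangle has three colors. A forbidden path in colors
$\lambda\ne\kappa$ would give the products $\lambda^2,\kappa^2,\kappa\lambda$,
which are distinct in characteristic $2$. So Lemma~\ref{color} applies to every
subset with at least two elements.

Starting with $d_0=1$, apply it to $X_\nu=d_\nu\ZZ/m\ZZ$ as long as $d_\nu<m$,
and call the resulting color $\kappa_\nu$. Translation by $d_\nu$ preserves
$X_\nu$ and raises all colors to the power $2^{d_\nu}$. By uniqueness
$\kappa_\nu\in\FF_{2^{d_\nu}}$. The components left by deleting $\kappa_\nu$
are therefore permuted by the translations of $X_\nu$, so they are the cosets
of a proper subgroup $X_{\nu+1}$. Since $X_{\nu+1}$ stays connected when
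$\kappa_\nu$ is deleted, the next color differs from $\kappa_\nu$. For
$j\in X_\nu\setminus X_{\nu+1}$ we have $\beta_{0j}=\kappa_\nu$. Thus $b$ is
admissible.

Conversely, let $b$ be admissible. For $I\subseteq\ZZ/m\ZZ$ put $P(I)=p(I)$ if
$|I|$ is even, and $P(I)=p(I\cup\{\infty\})$ if $|I|$ is odd. We show by
downward induction on $\nu$ that, for each coset $Y$ of $X_\nu$, the product
$P(I)P(Y\setminus I)$ is nonzero and independent of $I\subseteq Y$. For $\nu=0$
this is \eqref{recip}, and for $\nu=t$ it is trivial.

For $\nu<t$ split $Y$ into cosets $Y_1,\ldots,Y_h$ of $X_{\nu+1}$. All entries
of $\beta$ between different $Y_\mu$ are equal to one nonzero element $\kappa$.
Let $I_\mu=I\cap Y_\mu$, and let $k$ be the number of these sets of odd size.
Consider the matchings contributing to $P(I)$ in which some $I_\mu$ has two or
more points matched outside $I_\mu$. They cancel in pairs: take the first such
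$\mu$ and exchange the partners of its first two such points. In the remaining
matchings exactly one point of each odd $I_\mu$ is matched outside. These $k$
points, together with $\infty$ if $k$ is odd, can be matched in an odd number
of ways. Hence
\[
P(I)=\kappa^{\lfloor k/2\rfloor}\prod_\mu P(I_\mu).
\]
As $h$ and all the $|Y_\mu|$ are odd, it follows that
\[
P(I)P(Y\setminus I)=\kappa^{(h-1)/2}\prod_\mu P(I_\mu)P(Y_\mu\setminus I_\mu),
\]
which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Parts (a) and (b) follow from Lemma~\ref{normal} and Theorems~\ref{quad}
and~\ref{pf}. If $m$ is prime, then $t=1$ and $\kappa_0=1$.

For (c), the substitution $x\mapsto x^2$ shows that conjugate sequences give
equivalent codes. For the converse we use a Sylow argument of the kind familiar
from Kantor's work. Let $\Sigma_b$ be the set of alternating forms of the words
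of $K(b)$. The differences of codewords at distance $n/2$ span $\RM$, so the
coordinate permutation in an equivalence is affine. The equivalence therefore
maps $\Sigma_b$ to $\Sigma_{b'}$ by an element $\gamma$ of the group $\Gamma$
generated by $GL(m+1,2)$ and the translations of the space of alternating
forms.

By Zsigmondy's theorem \cite{Zs92} there is a prime $\ell$ modulo which $2$ has
order $m$. The Sylow $\ell$-subgroup $T_\ell$ of $T$ is a Sylow subgroup of
$\Gamma$, and it stabilizes both $\Sigma_b$ and $\Sigma_{b'}$. So we may assume
that $\gamma$ normalizes $T_\ell$. The zero form is the only member of either
set fixed by $T_\ell$, so $\gamma\in GL(m+1,2)$. It fixes $(0,1)$, preserves
$F\times\{0\}$, and normalizes the field generated by $T_\ell$, which is $F$.
Thus $\gamma(x,y)=(ax^{2^i},y)$ for some $a$ and $i$. Comparing the unique
cosets of $\RM$ in the two codes whose mixed term is $y\Tr(x)$, we see that $b$
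and $b'$ are conjugate.
\end{proof}

\begin{cor}\label{z4}
Let $q\ge3$, and let $D\subseteq\ZZ_4^q$ be a code, not necessarily linear,
with $4q^2$ words and minimal Lee distance at least $q-\sqrt{q/2}$. Suppose
that $D$ is invariant under the cyclic shift $\sigma$ of $q-1$ of its
coordinates, under adding $(2,\ldots,2)$, and under adding some word $v$ with
$\sigma v\ne v$. Then $q=2^m$ with $m$ odd, and $\phi(D)$ is equivalent to
$K(b)$ for an admissible $b$.
\end{cor}

\begin{proof}
The code $\phi(D)$ is Kerdock-like and extended cyclic, so $q$ is even. If
$\sigma$ moves $2v$, put $w=2v$. Otherwise put $w=\sigma v-v\ne0$; then $2w=0$,
and $\sigma w=w$ would give $w=\sum_{i=0}^{q-2}\sigma^iw=0$. In both cases
$D+w=D$, $2w=0$ and $\sigma w\ne w$. So $\phi(w)$ is a period of $\phi(D)$ not
fixed by the shift.
\end{proof}

A Boolean function $f$ on $F\times\FF_2$ is {\em cyclic bent} \cite{DMTX18} if
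$f(ax,y)+f(a'x,y+\epsilon)$ is bent for all distinct $a,a'\in F$ and all
$\epsilon\in\FF_2$.

\begin{cor}\label{bent}
The cyclic bent functions are precisely the functions in the cosets
$f_b(ax,y)+\RM$ with $b$ admissible and $a\ne0$. In particular they are all
quadratic.
\end{cor}

\begin{proof}
If $f$ is cyclic bent, then $\bigcup_{a\in F}(f(ax,y)+\RM)$ is a normalized
Kerdock-like code, and Theorems~\ref{quad} and~\ref{pf} apply. The converse
follows from Theorem~\ref{pf}, since replacing $y$ by $y+1$ changes a quadratic
function by an affine one.
\end{proof}

For example, when $m=9$ the admissible sequences are $(1,1,\kappa,1)$ with
$\kappa\in\FF_8^*$. So Theorem~\ref{main} gives exactly three inequivalent
codes of length $1024$. When $m=15$ it gives exactly nine.

\begin{rem}
Among the quaternary codes $\phi^{-1}(K(b))$ only the one in \cite{CHKSS93} is
linear. Indeed, closure under addition in $\ZZ_4$ requires
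\[
f_b((a+a')x,0)+f_b(ax,0)+f_b(a'x,0)+\Tr(ax)\Tr(a'x)
\]
to be affine for all $a,a'\in F$. Its coefficient of $x^{1+2^j}$ is
$(b_j+1)\bigl(a\,(a')^{2^j}+a^{2^j}a'\bigr)$, so every $b_j$ must be $1$.
\end{rem}

\begin{rem}
We do not know whether the hypothesis of a period can be removed from
Theorem~\ref{main}(a). Nor have we shown that a Kerdock-like union of cosets of
$\RM$ must be quadratic when it is not extended cyclic. In that case $L/R$
still has dimension $q$, but we have no substitute for \eqref{one}.
\end{rem}

\end{document}
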